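\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
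\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\@addtoreset{thm}{section}
\makeatother
\numberwithin{equation}{subsection}

\title{Ring spectra with perfect cotangent complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cotangent complex of an $\EE_n$-ring is a module over its enveloping algebra, and is perfect whenever the ring is finitely presented. We show that this finiteness is almost incompatible with further commutativity. If a connective $\EE_{n+2}$-ring with finitely generated $\pi_0$ has a perfect $\EE_n$-cotangent complex then, up to a torsion factor, it is flat over the sphere spectrum, and is smooth for $n=1$ and \'etale for $n\geq 2$. For $\EE_\infty$-rings and $n=1$ there is no torsion factor, so that homological smoothness over the sphere forces flatness. The bound $n+2$ is optimal for $n\leq 3$, while for augmented rings it drops to $n+1$ as soon as $n\geq 4$. Finally, the only $\EE_\infty$-rings of this kind with bounded homotopy are the products of finite fields provided, for $n=2$, by the Hopkins--Mahowald theorem.
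\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring lesson of deformation theory is that the linearization of an algebraic object is seldom small, and that when it is small the object is very special. The classical instance is the \textbf{cotangent complex} of a map of Noetherian commutative rings. Quillen~\cite{Qui70} conjectured that if this complex has finite flat dimension then the dimension is at most $2$, and that it is at most $1$ when the map itself has finite flat dimension. The second assertion is a theorem of Avramov~\cite{Avr99}, and the first was recently proved in positive characteristic by Sch\"urg~\cite{Sch26}, building on work of Turner~\cite{Tur00}. One may also linearize a commutative algebra as an \textbf{associative} algebra. Finiteness of the result is known as homological smoothness, and it implies smoothness in the usual sense, by work of Rodicio~\cite{Rod90} for rings and of Shaul~\cite{Sha21} for dg-rings. All these results concern discrete or bounded rings, and some such hypothesis is needed: the algebra $\ZZ[y]$ with $y$ in degree $2$ is homologically smooth over $\ZZ$, but is not flat.

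The natural setting for such questions is the \textbf{tangent $\infty$-category} of algebras over an operad. By work of Basterra--Mandell~\cite{BM05} and Lurie~\cite[\S 7.3]{HA}, extended to enriched operads and non-stable categories by Harpaz, Nuiten and Prasma~\cite{HNP19}, it is described by operadic modules. For an $\EE_n$-ring spectrum $A$ these are the modules over an enveloping algebra $U_n(A)$, and Quillen cohomology is corepresented by a $U_n(A)$-module $L_A$. One can therefore ask Quillen's question for every $n$. Let us call $A$ \textbf{$\EE_n$-smooth} if it is connective, $\pi_0A$ is a finitely generated ring and $L_A$ is perfect. For $n=1$ the last condition is homological smoothness over the sphere spectrum $\Sph$.

Every finitely presented connective $\EE_n$-ring is $\EE_n$-smooth, so the question only has content when $A$ is \textbf{more commutative} than $\EE_n$. Some well-known ring spectra are of this kind. Ravenel's spectra $X(r)$ are $\EE_1$-smooth $\EE_2$-rings, and by the Hopkins--Mahowald theorem the $\EE_\infty$-ring $\FF_p$ is obtained from $\Sph$ by attaching a single $\EE_2$-cell (see~\cite{ACB19}). In the opposite direction, $X(r)$ for $2\leq r<\infty$ and the free $\EE_1$-ring on a class of degree $2$ are known not to be $\EE_3$-rings, by computations specific to each case (\cite{Law20}, \cite[\S 3]{DHLSW}).

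The purpose of this paper is to prove a general structure theorem behind these examples. It shows that over the sphere, in contrast with $\ZZ$, no boundedness hypothesis is needed.

\begin{thm}[see Theorem~\ref{t:main}]\label{t:main-intro}
Let $n\geq 1$ and let $A$ be an $\EE_n$-smooth $\EE_{n+2}$-ring. Then $A\simeq A'\times A''$, where $\QQ\otimes A''\simeq 0$ and $A'$ is flat over $\Sph$. The ring $\pi_0A'$ is smooth over $\ZZ$ if $n=1$ and \'etale over $\ZZ$ if $n\geq 2$.
\end{thm}

\begin{rem}
Applied to $\Sigma^\infty_+\Omega X$, the theorem says that a simply connected finite complex $X$ which is a double loop space is contractible. It thus extends to ring spectra the double loop case of Hubbuck's torus theorem~\cite{Hub69}. It also excludes $\EE_{n+2}$-structures on all oriented Thom spectra over $n$-fold loop spaces of non-contractible $n$-connected finite complexes (Corollary~\ref{c:thom}). The hypothesis on $\pi_0A$ cannot be dropped, as the ring $\QQ[y]$ shows.
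\end{rem}

The fibers of $L_A$ are computed by iterated bar constructions, and the extra commutativity turns them into \textbf{finite dimensional Hopf algebras}, one for each closed point of $\Spec\pi_0A$. The proof then rests on two observations:
\begin{enumerate}[(1)]
\item At a point of large characteristic $p$ this Hopf algebra is exterior, so the preceding bar construction has polynomial homology, with generators of degree small compared to $p$. The Steenrod operation $P^1_*$ must vanish on such a ring. On the other hand, by a relation going back to Toda~\cite{Tod68}, the $p$'th power of a spherical class of small positive even degree in an $\EE_3$-ring lies in the image of $P^1_*$.
\item The Hopf algebras are the fibers of a single perfect complex. Their Euler characteristic and their top degree are hence locally constant, and this carries the conclusion from one large prime to all primes.
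\end{enumerate}

For commutative rings and $n=1$ the torsion factor disappears, and homological smoothness becomes equivalent to the fiber smoothness of~\cite[\S 11.2]{SAG}.

\begin{cor}[see Corollary~\ref{c:smooth}]
Let $A$ be a connective $\EE_\infty$-ring with $\pi_0A$ finitely generated. Then $A$ is perfect over $A\otimes A$ if and only if $A$ is flat over $\Sph$ and $\pi_0A$ is smooth over $\ZZ$.
\end{cor}

The $\EE_{n+1}$-rings $\Sigma^\infty_+\Omega^nS^3$ show that the bound $n+2$ is optimal for $n\leq 3$. Among augmented rings there is no such example for larger $n$. The following is the counterpart of Clark's theorem~\cite{Cla63} on $\pi_3$ of finite loop spaces, and its proof adapts Clark's choice of primes.

\begin{thm}[see Theorem~\ref{t:aug}]\label{t:aug-intro}
Let $n\geq 4$ and let $A$ be an $\EE_n$-smooth $\EE_{n+1}$-ring with $\Spec\pi_0A$ connected. If $A$ admits a map of $\EE_{n+1}$-rings to $\Sph$, then $A\simeq\Sph$.
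\end{thm}

Our last result treats the torsion factor in the bounded case. It is an analogue of Serre's theorem~\cite{Ser53} on the homotopy groups of finite complexes, with the Hopkins--Mahowald theorem as the only exception.

\begin{thm}[see Theorem~\ref{t:bounded}]\label{t:bounded-intro}
Let $1\leq n<\infty$ and let $A$ be a non-zero connective $\EE_\infty$-ring with $\pi_iA=0$ for $i\gg 0$. Then $A$ is $\EE_n$-smooth if and only if $n=2$ and $A$ is a finite product of finite fields.
\end{thm}

As in~\cite{Tur00} and~\cite{Sch26}, the proof plays finiteness of the cotangent complex against nilpotence of an operation. Here the operation is the Tate-valued Frobenius of~\cite{NS18}, and finiteness enters through the depth of Hopf algebras, as in~\cite{FHLT}.

These results stop short of a complete classification. Outside Corollary~\ref{c:smooth} and Theorem~\ref{t:bounded-intro} we do not determine the factor $A''$. We also do not know whether the augmentation in Theorem~\ref{t:aug-intro} is necessary, or whether Theorem~\ref{t:bounded-intro} holds for rings which are merely $\EE_n$.

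\subsection*{Conventions and Notation}
We use the language of~\cite{HA}. Tensor products are derived, and an unadorned $\otimes$ between spectra is the smash product. Ordinary commutative rings are regarded as discrete $\EE_\infty$-rings. A connective spectrum $A$ is \textbf{flat} over $\Sph$ if $\ZZ\otimes A$ is discrete and torsion-free, in which case $\pi_*A\cong\pi_0A\otimes_\ZZ\pi_*\Sph$ (\cite[Theorem 7.2.2.15]{HA}). The integer $n\geq1$ is always finite. Graded algebras and Hopf algebras are non-negatively graded, and commutativity is meant in the graded sense. For an odd prime $p$ we write $P^1_*$ for the operation of degree $-(2p-2)$ on $H_*(-;\FF_p)$ dual to $P^1$. It is a derivation on the homology of any ring spectrum.

For a finite field $k$ of characteristic $p$ we denote by $\Sph_{W(k)}$ the finite \'etale extension of the $p$-complete sphere with $\pi_0=W(k)$. It satisfies $\FF_p\otimes\Sph_{W(k)}\simeq k$ and $\pi_i\Sph_{W(k)}=0$ for $0<i<2p-3$.

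\section{Cotangent complexes and bar constructions}
In this section we recall how the cotangent complex of an $\EE_n$-ring is related to iterated bar constructions. We then record two consequences of its perfectness, which are used throughout \S\ref{s:main}.

\subsection{The cotangent complex of an $\EE_n$-ring}
The tangent $\infty$-category of $\EE_n$-rings at $A$ is the $\infty$-category of left modules over the \textbf{enveloping algebra} $U_n(A)=\int_{S^{n-1}\times\RR}A$. The cotangent complex fits into a cofiber sequence of such modules
\begin{equation}\label{e:francis}
U_n(A)\lrar A\lrar\Sigma^nL_A,
\end{equation}
see~\cite[Theorem 2.26]{Fra13} and~\cite[Theorem 7.3.5.1]{HA}. The functor $U_n$ from $\EE_n$-rings to $\EE_1$-rings is symmetric monoidal. By Dunn additivity, $U_n(A)$ is therefore an $\EE_3$-ring when $A$ is an $\EE_{n+2}$-ring.

\begin{define}
Let $n\leq m\leq\infty$. An $\EE_m$-ring $A$ is \textbf{$\EE_n$-smooth} if it is connective, $\pi_0A$ is a finitely generated ring, and the cotangent complex of its underlying $\EE_n$-ring is a perfect $U_n(A)$-module. By~\eqref{e:francis}, the last condition means that $A$ is perfect over $U_n(A)$.
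\end{define}

\begin{examples}\label{e:examples}\
\begin{enumerate}[(1)]
\item A connective $\EE_n$-ring which is compact as an $\EE_n$-ring is $\EE_n$-smooth. Indeed, both $M\mapsto A\oplus M$ and the inclusion of discrete rings preserve filtered colimits.
\item If $X$ is an $n$-connected finite complex then $\Omega^nX$ has finitely many $\EE_n$-cells. The Thom spectrum of an $n$-fold loop map $\Omega^nX\to BO$ is hence compact as an $\EE_n$-ring (see~\cite{ACB19}).
\item For $n\leq3$ the space $\Omega^nS^3$ is the free grouplike $\EE_n$-space on the pointed space $S^{3-n}$. Since $S^3$ is a group, $\Sigma^\infty_+\Omega^nS^3$ is an augmented $\EE_n$-smooth $\EE_{n+1}$-ring. It is not flat.
\item For a finite field $k$ we have $U_2(k)\simeq\THH(k)$, and $\pi_*\THH(k)=k[u]$ with $|u|=2$ by B\"okstedt periodicity (see~\cite[\S IV.4]{NS18}). It follows that finite products of finite fields are $\EE_2$-smooth.
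\end{enumerate}
\end{examples}

Let $\Lambda$ be a connective $\EE_\infty$-ring and $B$ an augmented $\EE_m$-$\Lambda$-algebra. The \textbf{bar construction} $\Ba(B)=\Lambda\otimes_B\Lambda$ can be iterated, and $\Ba^j(B)$ is an $\EE_j$-coalgebra in augmented $\EE_{m-j}$-algebras (\cite[\S 5.2.3]{HA}). Its formation commutes with base change in $\Lambda$. If $B$ is connective then the augmentation ideal of $\Ba^j(B)$ is $j$-connective.

\begin{pro}\label{p:bar}
Let $B$ be an augmented $\EE_n$-$\Lambda$-algebra, and form $U_n(B)$ and $L_B$ relative to $\Lambda$.
\begin{enumerate}[(1)]
\item $\Ba^n(B)\simeq\Lambda\otimes_{U_n(B)}B\simeq\Lambda\oplus\Sigma^n(\Lambda\otimes_{U_n(B)}L_B)$.
\item For $n\geq2$ there are natural maps of $\EE_1$-algebras $B\to U_n(B)\to\Ba^{n-1}(B)$. The first is injective on homotopy groups and does not depend on the augmentation. The second induces an equivalence $\Lambda\otimes_BU_n(B)\simeq\Ba^{n-1}(B)$.
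\end{enumerate}
\end{pro}
\begin{proof}
Part (1) is proved in~\cite[\S 2]{Fra13}; see also~\cite{BM11}. For (2), cut $S^{n-1}$ along its equator. Excision for factorization homology (\cite[\S 3]{Fra13}) gives an equivalence of $\EE_1$-algebras
\begin{equation}\label{e:excision}
U_n(B)\simeq B\otimes_{U_{n-1}(B)}B,
\end{equation}
where each hemisphere makes $B$ an algebra over the $\EE_2$-algebra $U_{n-1}(B)$. The first map is the inclusion of the left factor. It is split by the map $U_n(B)\to B$ of~\eqref{e:francis}, since the composite is induced by an embedding of discs. The second map applies the augmentation to the left factor. Its target is $\Lambda\otimes_{U_{n-1}(B)}B$, which is $\Ba^{n-1}(B)$ by (1).
\end{proof}

\begin{notn}
Let $A$ be a connective $\EE_m$-ring, $m\geq 2$, and put $R=\pi_0A$. For a commutative $R$-algebra $K$, the $\EE_m$-$K$-algebra $K\otimes A$ is augmented, and we set
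$$B^j(K)=B^j(A;K):=\Ba^j(K\otimes A)\simeq K\otimes_RB^j(R).$$
A \textbf{point} of $A$ is a ring homomorphism $x:R\to k$ to a finite field. We write $\HH^j(x):=\pi_*B^j(k)$, and use the subscript $x$ for localization at $\ker(x)$. When $R$ is finitely generated, every closed point of $\Spec R$ defines a point of $A$.
\end{notn}

For $1\leq j<m$ the algebra $\HH^j(x)$ is a connected Hopf algebra over $k$. It is commutative if $j\leq m-2$ and cocommutative if $j\geq2$.

\subsection{Finiteness and lifting}
Throughout this subsection $A$ is an $\EE_n$-smooth $\EE_m$-ring with $m>n$, and $R=\pi_0A$. By Proposition~\ref{p:bar}(1) we have $B^n(R)\simeq R\oplus\Sigma^n(R\otimes_{U_n(A)}L_A)$, so $B^n(R)$ is a perfect $R$-module.

\begin{define}
An integer $N\geq2$ is a \textbf{bound} for $A$ if $B^n(R)$ has Tor-amplitude in $[0,N]$ and $\dim\HH^n(x)\leq N$ for every point $x$. A bound exists because $B^n(R)$ is perfect.
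\end{define}

\begin{lem}\label{l:finite}
The homotopy groups of $A$, of $\ZZ\otimes A$ and of $B^j(R)$ for $1\leq j\leq m$ are finitely generated $R$-modules. If $n\geq2$, so are those of $U_n(A)$.
\end{lem}
\begin{proof}
We first show that the claim for $A$ implies the others, without using perfectness of $L_A$. The stable stems and the groups $\pi_i(\ZZ\otimes\ZZ)$ are finitely generated. Postnikov filtrations then show that the homotopy groups of $\ZZ\otimes A$ are finitely generated over $R$, and that those of $R\otimes A$ and $A\otimes A$ are finitely generated over the Noetherian ring $\pi_0(R\otimes R)$. Over a connective ring with Noetherian $\pi_0$ and finitely generated homotopy groups, a connective module is almost perfect if and only if its homotopy groups are finitely generated (\cite[Proposition 7.2.4.17]{HA}). The claims for $B^j(R)$, and through~\eqref{e:excision} for $U_n(A)$, follow by induction.

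Now suppose that $r\geq 1$ and that $\pi_iA$ is finitely generated for $i<r$. Let $B\to B'$ be a map of connective augmented $R$-algebras with $r$-connective fiber $I$. By the skeletal filtration, the fiber of $\Ba(B)\to\Ba(B')$ is $(r+1)$-connective, and its $(r+1)$'th homotopy group is $\pi_rI/(\fa\cdot\pi_rI+\pi_rI\cdot\fa)$, where $\fa\subseteq\pi_0B$ is the augmentation ideal. Applying this $n$ times, we find that the fiber of $B^n(A;R)\to B^n(\tau_{<r}A;R)$ has homotopy group $\pi_rA$ in degree $r+n$. The source is perfect, and the target has finitely generated homotopy groups by the first paragraph. Hence $\pi_rA$ is finitely generated.
\end{proof}

\begin{lem}\label{l:lift}
Let $N$ be a bound for $A$. Let $K$ be a connective $\EE_n$-ring such that $\pi_0K$ is central in $\pi_*K$ and $\pi_iK=0$ for $0<i\leq N$. Then every ring homomorphism $R\to\pi_0K$ is induced by a map of $\EE_n$-rings $A\to K$.
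\end{lem}
\begin{proof}
The map $\tau_{\leq i}K\to\tau_{<i}K$ is a square-zero extension by $\Sigma^i\pi_iK$ (\cite[Corollary 7.4.1.28]{HA}). By the centrality assumption, $U_n(A)$ acts on $\pi_iK$ through $R$. The obstruction to lifting a map $A\to\tau_{<i}K$ thus lies in $\Ext^{i+1}_R(R\otimes_{U_n(A)}L_A,\pi_iK)$. This group vanishes for $0<i\leq N$ by the assumption on $K$, and for $i>N$ by the bound on the Tor-amplitude. We conclude since $K\simeq\lim_i\tau_{\leq i}K$.
\end{proof}

\section{Finite Hopf algebras}
In this section we collect the algebra needed to pass from $\HH^n(x)$ back to $A$. Throughout, $k$ is a finite field of characteristic $p$.

\subsection{Preliminaries}
We use the following theorem of Borel (\cite[Theorem 7.11]{MM65}). A connected commutative Hopf algebra of finite type over $k$ is, as an algebra, a tensor product of monogenic algebras. For $p$ odd, each factor is exterior on a class of odd degree, or is $k[z]$ or $k[z]/z^{p^h}$ with $|z|$ even and $h\geq1$. For $p=2$, each factor is $k[z]$ or $k[z]/z^{2^h}$ with $z$ of any positive degree.

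\begin{lem}\label{l:hopf}
Let $H$ be a finite dimensional connected commutative Hopf algebra over $k$, with top degree $\delta(H)$.
\begin{enumerate}[(1)]
\item The Euler characteristic of $H$ is $1$ if and only if $H=k$.
\item $H$ satisfies Poincar\'e duality, and $\delta(H)\geq\dim H_1$. Equality holds if and only if $H$ is the exterior algebra on $H_1$.
\item If $p>\max(2,\dim H)$ then $H$ is exterior on generators of odd degree.
\item In case (3), and in the case of equality in (2), the dual algebra $H^\vee$ is exterior on generators dual to those of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1)--(3) can be read off from Borel's theorem; for (1), note that each factor has Euler characteristic $0$ or $p^h$. In the case of equality in (2) the generators are primitive, and (4) is clear. In case (3), the space $V$ of primitives of $H^\vee$ is dual to the indecomposables of $H$, so it lies in odd degrees. Graded commutators of elements of $V$ are primitive of even degree, and hence vanish. We obtain a map of Hopf algebras from the exterior algebra on $V$ to $H^\vee$. It is injective because it is injective on primitives, and both sides have the same dimension.
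\end{proof}

\subsection{Algebras with finite bar construction}
The next lemma is a form of Koszul duality (cf.\ \cite{DGI06}).

\begin{lem}\label{l:koszul}
Let $B$ be a connective augmented $\EE_2$-$k$-algebra with $\pi_0B$ Noetherian and each $\pi_iB$ finitely generated over it. Let $\fa\subseteq\pi_0B$ be the augmentation ideal. Suppose that the algebra $(\pi_*\Ba(B))^\vee$ is exterior on classes dual to elements of degrees $2e_1+1,\dots,2e_r+1$. Then the degreewise $\fa$-adic completion of $\pi_*B$ is
$$k[[\,y_i:e_i=0\,]][\,y_i:e_i>0\,],\qquad |y_i|=2e_i.$$
\end{lem}
\begin{proof}
Let $I$ be the fiber of $B\to k$, let $I^s$ be its $s$-fold tensor power over $B$, and put $\widehat B=\lim_sB/I^s$. The multiplicative spectral sequence of this tower has as its first page the cobar construction on the coalgebra $\pi_*\Ba(B)$. Its second page is therefore $k[y_1,\dots,y_r]$, with $y_i$ in filtration $1$ and degree $2e_i$, and it collapses by parity. So $\pi_*\widehat B$ has a complete multiplicative filtration with polynomial associated graded. It remains to identify $\pi_*\widehat B$ with the completion of $\pi_*B$. This ring is commutative, so lifts of the $y_i$ will then give the required isomorphism.

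Let $K$ be the Koszul complex of $B$ on a finite set of generators of $\fa$. It is a perfect $B$-module, and each $\tau_{\leq i}K$ is a finite extension of shifts of $k$. The map $k\otimes_BI\to k$ is null, since $k\to k\otimes_Bk$ has a retraction. Hence the tower $\pi_i(K\otimes_BI^s)\cong\pi_i(\tau_{\leq i}K\otimes_BI^s)$ is pro-zero, and $B\to\widehat B$ becomes an equivalence after tensoring with $K$. Each $B/I^s$ is a finite extension of $k$-modules, so $\widehat B$ is $\fa$-complete. Thus $\widehat B$ is the $\fa$-completion of $B$. By the finiteness assumptions, its homotopy groups are the $\fa$-adic completions of those of $B$ (see~\cite[\S 7.3]{SAG}).
\end{proof}

\begin{cor}\label{c:local}
Let $A$ be an $\EE_n$-smooth $\EE_m$-ring with $m>n$, and let $x:R\to k$ be a point.
\begin{enumerate}[(1)]
\item If $\HH^1(x)$ is exterior on $d\geq 0$ generators of degree $1$, then $(\ZZ\otimes A)_x$ is discrete and $R$ is smooth over $\ZZ$ of relative dimension $d$ at $x$.
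\item If $\HH^j(x)=k$ for some $j\geq1$, then the same holds with $d=0$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Lemma~\ref{l:koszul} to $k\otimes A$, using Lemmas~\ref{l:finite} and~\ref{l:hopf}(4). By faithful flatness, $(\FF_p\otimes A)_x$ is a discrete regular local ring of dimension $d$. This spectrum is the cofiber of $p$ on $(\ZZ\otimes A)_x$. Nakayama's lemma shows that $(\ZZ\otimes A)_x$ is discrete, and the vanishing of $\pi_1(\FF_p\otimes A)_x$ shows that $R_x$ has no $p$-torsion. So $R$ is flat at $x$ with regular fiber over $\FF_p$, and is hence smooth there.

For (2), note that $\pi_0B^i(k)=k$ for $i\geq 1$. The lowest positive degree part of $\HH^i(x)$, if there is one, therefore suspends isomorphically into $\HH^{i+1}(x)$. Hence $\HH^1(x)=k$.
\end{proof}

The remaining two lemmas are only used in \S\ref{s:bounded}. They are variants of the depth argument of~\cite{FHLT} and of the amplitude inequality of~\cite{Jor10}.

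\begin{lem}\label{l:depth}
Let $B$ be a connective $\EE_1$-$k$-algebra such that $H=\pi_*B$ underlies a connected commutative Hopf algebra of finite type. If some non-zero perfect $B$-module has finite dimensional total homotopy, then $H$ is a finitely generated algebra.
\end{lem}
\begin{proof}
Such a module $M$ is a finite extension of shifts of $k$, and $\Hom_B(M,B)\not\simeq0$. Hence $\Hom_B(k,B)\not\simeq0$. The universal coefficient spectral sequence gives $\Ext_H(k,H)\neq0$, or dually $\Tor^H(k,H^\vee)\neq0$.

Suppose that $H=\bigotimes_{i\geq1}H(i)$ has infinitely many non-trivial monogenic factors. With the evident notation,
$$\Tor^H(k,H^\vee)\cong\colim_r\ \Tor^{H(\leq r)}\big(k,H(\leq r)^\vee\big)\otimes H(>r)^\vee,$$
where the transition maps are induced by the projections $H(i)^\vee\to\Tor_0^{H(i)}(k,H(i)^\vee)$. These projections kill the counit of $H(i)$. For degree reasons, any given element of $H(>r)^\vee$ has the counit as its $i$'th tensor factor for $i\gg0$. So the colimit vanishes, a contradiction.
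\end{proof}

\begin{lem}\label{l:top}
Let $B$ be a connective $\EE_1$-ring with a surjection $\pi_0B\to k$, and suppose that $\pi_*(k\otimes_Bk)$ has finite top degree $g$. Let $M$ be a right $B$-module such that $\bigoplus_i\pi_iM$ has finite length over $\pi_0B$, with all composition factors $k$, and has top degree $h$. Then $\pi_*(M\otimes_Bk)$ has top degree $h+g$.
\end{lem}
\begin{proof}
For discrete modules $D$ of this kind, $\pi_i(D\otimes_Bk)=0$ for $i>g$, by induction on the length. So $D\mapsto\pi_g(D\otimes_Bk)$ is left exact. It is non-zero on every $D\neq0$, since $D$ contains $k$. Now use the Postnikov filtration of $M$.
\end{proof}

\section{Smooth ring spectra}\label{s:main}
In this section we prove the results stated in the introduction. We treat $\EE_{n+2}$-rings in \S\ref{s:flat}, augmented $\EE_{n+1}$-rings in \S\ref{s:aug} and bounded $\EE_\infty$-rings in \S\ref{s:bounded}. The facts about power operations that we need are proved in the appendix. We continue to write $R=\pi_0A$.

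\subsection{The flatness theorem}\label{s:flat}

\begin{thm}\label{t:main}
Let $A$ be an $\EE_n$-smooth $\EE_{n+2}$-ring. Then $A\simeq A'\times A''$, where $\QQ\otimes A''\simeq0$ and $A'$ is flat over $\Sph$. The ring $\pi_0A'$ is smooth over $\ZZ$ if $n=1$ and \'etale over $\ZZ$ if $n\geq2$.
\end{thm}

The theorem will follow from a statement at large primes.

\begin{pro}\label{p:key}
Let $A$ be an $\EE_n$-smooth $\EE_{n+2}$-ring with bound $N$. Let $x:R\to k$ be a point of characteristic $p>N+1$ which lifts to a ring homomorphism $R\to W(k)$. Then $\HH^n(x)$ is an exterior algebra on generators of degree $1$. In particular, $\HH^n(x)=k$ if $n\geq2$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Proposition~\ref{p:key}]
The idempotents of $R$ split $A$ as a product indexed by the connected components of $\Spec R$. Let $A''$ be the product over the components with no point of characteristic $0$, and let $A'$ be the complementary factor. Then $\QQ\otimes A''\simeq 0$.

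Fix a component $Z$ of $\Spec\pi_0A'$. There is a morphism $\Spec\mathcal{O}_F[1/M]\to Z$ for some number field $F$ and some integer $M\geq1$. Completing at a large unramified prime, we obtain a point $x_0$ over $Z$ to which Proposition~\ref{p:key} applies. The conclusions about $A'$ can be checked at closed points, so it suffices to verify the hypothesis of Corollary~\ref{c:local} at every closed point of $Z$. Put $C=B^n(R)$.

Suppose that $n\geq2$. The Euler characteristic of the fibers of the perfect module $C$ is constant on $Z$, and it equals $1$ at $x_0$. By Lemma~\ref{l:hopf}(1) we get $\HH^n(x)=k$ for every closed point $x\in Z$, as required.

Suppose that $n=1$. We claim that $\delta(\HH^1(x))$ is the same for all closed points $x\in Z$ (cf.\ Browder's duality theorem for finite $H$-spaces~\cite{Bro61}). Fix $x$ and write $\delta$ for its value. The dual $C_x^\vee$ is $(-\delta)$-connective. A functional which is non-zero on the top class of $\HH^1(x)$ therefore lifts to a map $\lambda:C\to\Sigma^\delta R$ defined near $x$. Composing $\lambda$ with the multiplication of $C$ gives a map $C\to\Sigma^\delta C^\vee$. By Lemma~\ref{l:hopf}(2) this is an equivalence on the fiber at $x$, and hence in a neighborhood of $x$. All fibers of $C$ have bottom degree $0$, so in this neighborhood they have top degree $\delta$. The claim follows since $Z$ is connected and Jacobson.

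The degree $1$ part of $\HH^1(x)$ is the fiber at $x$ of the module of differentials $\Omega_{R/\ZZ}$. Let $Z_0\subseteq Z$ be the closed subset where the fiber of $\Omega_{R/\ZZ}$ has dimension at least $\delta$. By Lemma~\ref{l:hopf}(2), a closed point $x$ lies in $Z_0$ exactly when $\HH^1(x)$ is exterior on $\delta$ generators of degree $1$. In particular $Z_0$ contains the image of $x_0$. By Corollary~\ref{c:local}(1), $\Omega_{R/\ZZ}$ is locally free of rank $\delta$ near every closed point of $Z_0$. So $Z_0$ is also open, and $Z_0=Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
By Lemma~\ref{l:hopf}(3), $\HH^n(x)$ is exterior on generators of odd degrees $2e_i+1\leq N$. Suppose that some $e_i$ is positive, and let $e$ be the least positive one. Then $0<e<p$, and $2e_i<N<2p-3$ for all $i$. By Lemmas~\ref{l:hopf}(4) and~\ref{l:koszul}, the degreewise completion of $\HH^{n-1}(x)$ is the integral domain
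$$D=k[[\,y_i:e_i=0\,]][\,y_i:e_i>0\,].$$

\emph{The case $n=1$.} Here $\HH^0(x)=k\otimes_{\FF_p}H_*(A;\FF_p)$. The derivation $P^1_*$ vanishes in degree $0$, so it extends to a $D_0$-linear derivation of $D$. The extension is zero, since $D$ is generated over $D_0$ in degrees less than $2p-2$.

Since $D$ is concentrated in even degrees, $H_{2e-1}(A;\FF_p)_x=0$. Nakayama's lemma gives $H_{2e-1}(A;\ZZ)_x=0$, so $H_{2e}(A;\ZZ)_x\to H_{2e}(A;\FF_p)_x$ is surjective. The Hurewicz map $\pi_{2e}A\to H_{2e}(A;\ZZ)$ is $p$-locally surjective, as $2e<2p-3$. Since $D_{2e}\neq0$, some $y\in\pi_{2e}A$ has non-zero image in $D$. Then $y^p$ has non-zero image in $D$ as well. But $A$ is an $\EE_3$-ring, so by Lemma~\ref{l:toda} the Hurewicz image of $y^p$ lies in the image of $P^1_*$. This is a contradiction.

\emph{The case $n\geq2$.} Now $\HH^{n-1}(x)$ is connected, so all the $e_i$ are positive and $D=\HH^{n-1}(x)$. Put $\Lambda=\Sph_{W(k)}$. By Lemma~\ref{l:lift}, the homomorphism $R\to W(k)$ lifts to a map of $\EE_n$-rings $A\to\Lambda$. This makes $\Lambda\otimes A$ an augmented $\EE_n$-$\Lambda$-algebra. Let $T=\Ba^{n-1}(\Lambda\otimes A)$. It is an $\EE_1$-ring with
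$$H_*(T;\FF_p)\cong\pi_*(k\otimes_\Lambda T)\cong D.$$
This ring is generated in degrees less than $2p-2$, so $P^1_*$ vanishes on it. Proposition~\ref{p:bar}(2) gives a map of $\EE_1$-rings
$$c:U_n(A)\lrar U_n(\Lambda\otimes A)\lrar T$$
which induces an equivalence $k\otimes_AU_n(A)\simeq k\otimes_\Lambda T$.

We claim that some $y\in\pi_{2e}U_n(A)$ has non-zero image in $D$. Let $J$ be the cofiber of $A\to U_n(A)$. It is a connective $A$-module whose homotopy groups are finitely generated, by Lemma~\ref{l:finite}, and $\pi_*(k\otimes_AJ)$ is the positive degree part of $D$. By Nakayama's lemma $J_x$ is $2e$-connective, so the image of $\pi_{2e}J$ spans $D_{2e}$. The map $\pi_*U_n(A)\to\pi_*J$ is surjective, because $A\to U_n(A)$ has a retraction. This proves the claim.

Since $U_n(A)$ is an $\EE_3$-ring, Lemma~\ref{l:toda} shows that the Hurewicz image of $y^p$ has the form $P^1_*z$. Applying $c$, we find that the image of $y^p$ in $D$ is $P^1_*c_*z=0$. This is impossible, as $D$ is a domain.
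\end{proof}

\begin{cor}\label{c:smooth}
Let $A$ be a connective $\EE_\infty$-ring with $\pi_0A$ finitely generated. Then $A$ is perfect over $A\otimes A$ if and only if $A$ is flat over $\Sph$ and $\pi_0A$ is smooth over $\ZZ$.
\end{cor}
\begin{proof}
Suppose that $A$ is flat and $R$ is smooth. The base change of the $(A\otimes A)$-module $A$ to $\pi_0(A\otimes A)\simeq\ZZ\otimes A\otimes A$ is $R$, which is perfect over $R\otimes_\ZZ R$. Perfectness of a connective module is detected by base change to $\pi_0$, so $A$ is perfect over $A\otimes A$.

Conversely, suppose that $A$ is $\EE_1$-smooth with bound $N$. We must show that the factor $A''$ of Theorem~\ref{t:main} is zero. If not, choose a point $x:R\to\pi_0A''\to k$, of characteristic $p$, and choose $h$ with $2p^h-2>N$. Morava $K$-theory $K(h)$ admits an $\EE_1$-ring structure (\cite{Ang08}). The ring $K=\tau_{\geq0}K(h)\otimes\Sph_{W(k)}$ has homotopy $k[v_h]$, so by Lemma~\ref{l:lift} the point $x$ lifts to a map of $\EE_1$-rings $A\to K$. This map sends the unit of $A''$ to $1$, and $K(h)\otimes K\not\simeq0$. Hence $K(h)\otimes A''\not\simeq0$. But a rationally trivial $\EE_\infty$-ring is $K(h)$-acyclic for all $0<h<\infty$, by~\cite[Theorem 2.1]{MNN15}.
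\end{proof}

\begin{cor}\label{c:thom}
Let $X$ be a non-contractible $n$-connected finite complex, and let $A$ be the Thom spectrum of an $n$-fold loop map $\Omega^nX\to BSO$. Then the $\EE_n$-ring structure of $A$ does not extend to an $\EE_{n+2}$-ring structure.
\end{cor}
\begin{proof}
The ring $A$ is $\EE_n$-smooth by Examples~\ref{e:examples}, and $\pi_0A=\ZZ$. If it were an $\EE_{n+2}$-ring it would be flat. By the Thom isomorphism the connected $H$-space $\Omega^nX$ would then be acyclic, and hence contractible.
\end{proof}

\subsection{Augmented rings}\label{s:aug}
With only an $\EE_{n+1}$-structure the enveloping algebra need not be an $\EE_3$-ring. In the presence of an augmentation we can instead take one more bar construction and use its comultiplication.

\begin{thm}\label{t:aug}
Let $n\geq4$ and let $A$ be an $\EE_n$-smooth $\EE_{n+1}$-ring with $\Spec\pi_0A$ connected. If $A$ admits a map of $\EE_{n+1}$-rings to $\Sph$, then $A\simeq\Sph$.
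\end{thm}
\begin{proof}
Let $N$ be a bound for $A$. By Dirichlet's theorem there is a prime $p>N+1$ with $p\equiv-1$ modulo $N!$. Let $x:R\to\ZZ\to\FF_p$ be the point given by the augmentation. The Hopf algebra $\HH^n(x)$ is cocommutative. Applying Lemma~\ref{l:hopf}(3),(4) to its dual, we see that $\HH^n(x)$ is exterior on generators of odd degrees $2d_1-1\geq\dots\geq2d_r-1$. These degrees lie between $n$ and $N$, so $3\leq d_i\leq N$.

Form $X=\Ba^{n+1}(A)$ over $\Sph$. It is a connective $\EE_{n+1}$-coalgebra in spectra, of finite type by Lemma~\ref{l:finite}. The multiplicative spectral sequence $\Ext_{\HH^n(x)}(\FF_p,\FF_p)\Rightarrow H^*(X;\FF_p)$ starts from a polynomial algebra on classes of even degree, and its abutment is commutative. Hence
$$H^*(X;\FF_p)\cong\FF_p[w_1,\dots,w_r],\qquad|w_i|=2d_i.$$

Suppose that $r>0$. By Lemma~\ref{l:nishida} we can write
$$w_1^p=P^1v=\sum_j\frac{\partial v}{\partial w_j}P^1w_j$$
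for some $v$. Reducing modulo $(w_2,\dots,w_r)$, we find that some $P^1w_j$ contains a power of $w_1$. So $d_1$ divides $d_j+p-1$, and therefore $d_j\equiv2$ modulo $d_1$. This contradicts $3\leq d_j\leq d_1$.

Thus $\HH^n(x)=\FF_p$. The Euler characteristic of the fibers of $B^n(R)$ is constant, so it equals $1$ everywhere. By Lemma~\ref{l:hopf}(1), applied to the duals, $\HH^n$ is trivial at every closed point. By Corollary~\ref{c:local}(2), $A$ is flat and $R$ is \'etale over $\ZZ$. A connected \'etale $\ZZ$-algebra which maps to $\ZZ$ is equal to $\ZZ$, so $A\simeq\Sph$.
\end{proof}

\subsection{Bounded commutative rings}\label{s:bounded}

\begin{thm}\label{t:bounded}
Let $A$ be a non-zero connective $\EE_\infty$-ring with $\pi_iA=0$ for $i\gg0$. Then $A$ is $\EE_n$-smooth if and only if $n=2$ and $A$ is a finite product of finite fields.
\end{thm}

We first record the standard computation for smooth algebras over $\FF_p$.

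\begin{lem}\label{l:smoothFp}
Let $S$ be a finitely generated $\FF_p$-algebra which is smooth of dimension $d$ at the point $x:S\to k$. Then $\pi_*B^1(S;k)$ is the tensor product of $\pi_*B^1(k;k)=k[u]$ with an exterior algebra on $d$ generators. For $j\geq2$, every element of positive degree in $\pi_*B^j(S;k)$ is nilpotent. If $d>0$ then $\pi_*B^2(S;k)$ is infinite dimensional.
\end{lem}
\begin{proof}
The algebra $B^1(S;k)$ is unchanged by passing to an \'etale neighborhood of $x$, so we may take $S=\FF_p[t_1,\dots,t_d]$. Then $k\otimes S\simeq(k\otimes\FF_p)\otimes_kk[t_1,\dots,t_d]$, and so
$$B^j(S;k)\simeq B^j(\FF_p;k)\otimes_k\Ba^j(k[t])^{\otimes d}.$$
The algebra $\Ba^j(k[t])$ underlies a simplicial commutative ring, with homotopy $H_*(K(\ZZ,j);k)$. Next, $B^1(\FF_p;k)\simeq B^1(k;k)\simeq\THH(k)$ has homotopy $k[u]$. So $B^2(\FF_p;k)$ has homotopy $k\oplus\Sigma^3k$. It is a square-zero extension of $k$ with a section, hence the trivial one, and it too underlies a simplicial commutative ring. The same then holds for $B^j(S;k)$ for all $j\geq2$. Finally, in a simplicial commutative $\FF_p$-algebra every class of positive degree has vanishing $p$'th power.
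\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
One direction is part (4) of Examples~\ref{e:examples}. For the other, let $A$ be $\EE_n$-smooth. If the factor $A'$ of Theorem~\ref{t:main} were non-zero, then $\pi_{2p-3}A'$ would contain $\pi_0A'/p\neq0$ for all large $p$. So $\QQ\otimes A\simeq0$, and $n\geq2$ by Corollary~\ref{c:smooth}.

Fix a connected component of $\Spec R$. Its reduction is a reduced scheme of finite type over some $\FF_p$. Choose a closed point $x$ in the smooth locus of this reduction. Let $k$ be its residue field and let $\ovl R$ be the quotient of $R$ by its nilradical. We will show that $n=2$ and $A_x\simeq k$. The component then consists of the single point $x$, and the theorem follows.

\emph{Step 1: $n=2$.} Put $H=\HH^{n-1}(x)$. Since $\HH^n(x)$ is finite dimensional, $k$ is perfect over the connected algebra $B^{n-1}(k)$. By Lemma~\ref{l:depth}, $H$ is finitely generated. If $H$ were finite dimensional, then Lemma~\ref{l:top} applied to the free module of rank one would give $H=k$. By Corollary~\ref{c:local}(2) the ring $R_x$ would then be flat over $\ZZ$, which it is not. Hence $H$ contains a homogeneous element $y$ of positive degree which is not nilpotent. By Proposition~\ref{p:nil}, the image of $y$ in $\pi_*B^{n-1}(\ovl R;k)$ is not nilpotent either. Lemma~\ref{l:smoothFp} forces $n=2$.

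\emph{Step 2: $\Gamma=\pi_*(k\otimes_Ak)$ is finite dimensional.} By Proposition~\ref{p:nil} and Lemma~\ref{l:smoothFp}, the kernel of the map $H\to\pi_*B^1(k;k)=k[u]$ consists of nilpotent elements. After rescaling we may assume that $y$ maps to $u^q$. If a homogeneous element $z$ of positive degree maps to $\lambda u^a$, then $z^q-\lambda^qy^a$ is nilpotent. So the finitely generated algebra $H/(y)$ is finite dimensional. It follows that the cofiber $M$ of multiplication by $y$ on $B^1(A;k)$ has finite dimensional total homotopy.

Put $G=k\otimes_Ak$. In augmented $\EE_\infty$-$k$-algebras, $G$ is the cofiber of $k\otimes A\to k\otimes k$, and $\Ba$ is the suspension functor. We therefore have a cofiber sequence $G\to B^1(A;k)\to B^1(k;k)$. Consequently $k\otimes_GM$ has homotopy $k[u]/u^q$, and $M$ is a non-zero perfect module over the connected algebra $G$. The algebra $\Gamma$ is a connected commutative Hopf algebra of finite type, so it is finitely generated by Lemma~\ref{l:depth}. On the other hand, $\pi_*(k\otimes_{\ovl R}k)$ is finite dimensional, since $\ovl R$ is regular at $x$. By Proposition~\ref{p:nil}, all elements of positive degree in $\Gamma$ are nilpotent. Hence $\Gamma$ is finite dimensional.

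\emph{Step 3: $A_x\simeq k$.} Let $t_1,\dots,t_c$ be a minimal set of generators of the maximal ideal of $R_x$, so that $c=\dim\Gamma_1$. Let $K$ be the Koszul complex of $A_x$ on these elements. Since $A$ is bounded, the total homotopy of $K$ has finite length. The top degree of $\pi_*(K\otimes_Ak)$ is $c$, and $\delta(\Gamma)\geq c$ by Lemma~\ref{l:hopf}(2). By Lemma~\ref{l:top}, $K$ is discrete. Removing the $t_i$ one at a time and using Nakayama's lemma, we conclude that $A_x$ is discrete and that $t_1,\dots,t_c$ is a regular sequence. So $A_x$ is a regular local ring, and hence $A_x\simeq\ovl R_x$. Finally, $\HH^2(x)$ is finite dimensional, so this ring has dimension $0$ by Lemma~\ref{l:smoothFp}.
\end{proof}

\appendix

\section{Power operations}
In this appendix we prove the three statements on power operations used in \S\ref{s:main}. The first is a homological form of Toda's relation $\alpha_1y^p=0$ (\cite{Tod68}), with attention to the amount of commutativity that it requires.

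\begin{lem}\label{l:toda}
Let $p$ be an odd prime, let $E$ be an $\EE_3$-ring and let $y\in\pi_{2e}E$, where $e>0$ is prime to $p$. Then the Hurewicz image of $y^p$ in $H_*(E;\FF_p)$ lies in the image of $P^1_*$.
\end{lem}
\begin{proof}
The map $y^p:S^{2ep}\to E$ extends over $\Conf_p(\RR^3)_+\otimes_{C_p}(S^{2e})^{\otimes p}$. This is the Thom spectrum over $Y=\Conf_p(\RR^3)/C_p$ of $e$ copies of the complex regular representation. If $t$ generates $H^2(BC_p;\FF_p)$, the Thom class $U$ satisfies
$$P^1U=e\sum_{i=0}^{p-1}(it)^{p-1}U=-e\,t^{p-1}U.$$
The map $H^i(BC_p;\FF_p)\to H^i(\Conf_p(\RR^m)/C_p;\FF_p)$ is injective for $i\leq(m-1)(p-1)$, by~\cite{CL76}. So $t^{p-1}\neq0$ on $Y$, and $P^1U\neq0$. Dually, the bottom homology class of the Thom spectrum lies in the image of $P^1_*$.
\end{proof}

\begin{lem}\label{l:nishida}
Let $p$ be an odd prime and let $X$ be a connective spectrum of finite type with an $\EE_m$-coalgebra structure, $4\leq m<\infty$. If $w\in H^{2d}(X;\FF_p)$ with $d$ prime to $p$, then $w^p$ lies in the image of $P^1$.
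\end{lem}
\begin{proof}
For a spectrum $Y$ put $D_{m,p}Y=\Conf_p(\RR^m)_+\otimes_{\Sigma_p}Y^{\otimes p}$. For $z\in H_{2q}(Y;\FF_p)$ the Dyer--Lashof classes $Q^qz=z^p$ and $Q^{q+1}z$ are defined in $H_*(D_{m,p}Y;\FF_p)$, and neither is the top operation since $m\geq4$. The Nishida relations give $P^1_*Q^{q+1}z=q\,z^p$ (\cite[Chapter III]{CLM76}, \cite[\S III.3]{BMMS}).

The comultiplication is a map from $X$ to the spectrum of $\Sigma_p$-equivariant maps $\Conf_p(\RR^m)_+\to X^{\otimes p}$. Let $X_1$ be the $(2dp+1)$-skeleton of a finite type cell structure on $X$. The space $\Conf_p(\RR^m)$ has the homotopy type of a finite free $\Sigma_p$-complex, so on $X_1$ the comultiplication takes values in $X_2^{\otimes p}$ for some finite skeleton $X_2$. Spanier--Whitehead duality turns it into a map $D_{m,p}(X_2^\vee)\to X_1^\vee$. This map sends the $p$'th power of $w\in H_{-2d}(X_2^\vee;\FF_p)$ to the cup power $w^p$. Under duality $P^1_*$ corresponds to $P^1$ up to sign, so the claim follows by taking $q=-d$.
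\end{proof}

\begin{pro}\label{p:nil}
Let $A$ be a connective $\EE_\infty$-ring with $\pi_0A$ Noetherian and $\pi_iA=0$ for $i\gg0$. Let $\ovl R$ be the quotient of $\pi_0A$ by its nilradical, and let $A\to k$ be a map to a field of characteristic $p$. Then the kernels of
$$\pi_*B^j(A;k)\lrar\pi_*B^j(\ovl R;k)\qquad\text{and}\qquad\pi_*(k\otimes_Ak)\lrar\pi_*(k\otimes_{\ovl R}k)$$
consist of nilpotent elements.
\end{pro}
\begin{proof}
We use the Tate-valued Frobenius $\varphi_E:E\to(E^{\otimes p})^{tC_p}\to E^{tC_p}$ of~\cite[\S IV.1]{NS18}. It is the composite of the Tate diagonal with the multiplication, and it is a natural map of $\EE_\infty$-rings.

We first claim that if $E$ is a connective $\EE_\infty$-$\FF_p$-algebra and $y\in\pi_dE$ satisfies $\varphi_E(y)=0$, then $y^p=0$. The $p$'th power of $y$ is a $C_p$-equivariant map $\FF_p\otimes(S^d)^{\otimes p}\to E$. Its source is $\Sigma^{dp}\FF_p$ with trivial action, so it defines a lift $\tilde y\in\pi_{dp}E^{hC_p}$ of $y^p$. The Tate diagonal of $S^d$ is induced by the diagonal map $S^d\to(S^d)^{\otimes p}$, whose cofiber is built from finitely many free cells. Hence $\varphi_E(y)$ is the image of $\tilde y$ in $\pi_*E^{tC_p}$, multiplied by a unit of $\pi_*\FF_p^{tC_p}$. Since $E$ is an $\FF_p$-module with trivial action, $\pi_*E^{hC_p}\to\pi_*E^{tC_p}$ is injective. This proves the claim.

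Next, the map $A\to\ovl R$ is a finite composite of maps of the form $F^0\to F^0/F^1$, where $F^\bullet$ is a decreasingly filtered $\EE_\infty$-ring with $F^i=0$ for $i\geq2$. Indeed, if $A$ has top degree $h>0$ we take $F^i=\tau_{\geq ih}A$, and for discrete rings we use the powers of a square-zero ideal. It suffices to treat one such step $A=F^0\to A_1=F^0/F^1$.

Let $Q=(F^{\otimes p})^0/(F^{\otimes p})^p$. This is an $\EE_\infty$-ring with $C_p$-action, and there are equivariant maps of $\EE_\infty$-rings $A^{\otimes p}\to Q\to A_1^{\otimes p}$. The second becomes an equivalence after applying $(-)^{tC_p}$, because the graded pieces of $F^{\otimes p}$ in weights $0<i<p$ are induced from the trivial group. Since $F^p=0$, the multiplication $A^{\otimes p}\to A$ factors through $Q$. By naturality of the Tate diagonal, $\varphi_A$ therefore factors as
$$A\lrar A_1\lrar(A_1^{\otimes p})^{tC_p}\simeq Q^{tC_p}\lrar A^{tC_p}.$$
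This factorization is natural in $F^\bullet$. In particular it is compatible with the map to $k$, filtered so that $F^1k=0$.

Finally, let $\Phi$ be either of the functors which send a map of $\EE_\infty$-rings $E\to K$ to $\Ba^j(K\otimes E)$ or to $K\otimes_EK$. In both cases $\Phi(E\to K)$ is the colimit of a fixed diagram of copies of $E$ and $K$. By naturality, the Frobenius of $\Phi(A\to k)$ is then the composite
$$\Phi(A\to k)\lrar\Phi(A_1\to k)\lrar\Phi(A^{tC_p}\to k^{tC_p})\lrar\Phi(A\to k)^{tC_p},$$
where the last arrow is the assembly map. A homogeneous class $y$ in the kernel of the first arrow is thus killed by the Frobenius, and so $y^p=0$.
\end{proof}

\begin{thebibliography}{DHLSW}

\bibitem[Ang08]{Ang08} V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008), 987--1032.

\bibitem[ACB19]{ACB19} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019), 56--78.

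\bibitem[Avr99]{Avr99} L.~Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999), 455--487.

\bibitem[BM05]{BM05} M.~Basterra and M.~Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005), 903--944.

\bibitem[BM11]{BM11} M.~Basterra and M.~Mandell, \emph{Homology of $E_n$ ring spectra and iterated $THH$}, Algebr. Geom. Topol. 11 (2011), 939--981.

\bibitem[Bro61]{Bro61} W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. 74 (1961), 24--51.

\bibitem[BMMS]{BMMS} R.~Bruner, J.~P.~May, J.~McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[Cla63]{Cla63} A.~Clark, \emph{On $\pi_3$ of finite dimensional $H$-spaces}, Ann. of Math. 78 (1963), 193--196.

\bibitem[CLM76]{CLM76} F.~Cohen, T.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

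\bibitem[CL76]{CL76} F.~Cohen and E.~Lusk, \emph{Configuration-like spaces and the Borsuk--Ulam theorem}, Proc. Amer. Math. Soc. 56 (1976), 313--317.

\bibitem[DHLSW]{DHLSW} S.~Devalapurkar, J.~Hahn, T.~Lawson, A.~Senger and D.~Wilson, \emph{Examples of disk algebras}, arXiv:2302.11702.

\bibitem[DGI06]{DGI06} W.~Dwyer, J.~Greenlees and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. 200 (2006), 357--402.

\bibitem[FHLT]{FHLT} Y.~F\'elix, S.~Halperin, J.-M.~Lemaire and J.-C.~Thomas, \emph{Mod $p$ loop space homology}, Invent. Math. 95 (1989), 247--262.

\bibitem[Fra13]{Fra13} J.~Francis, \emph{The tangent complex and Hochschild cohomology of $\mathcal{E}_n$-rings}, Compos. Math. 149 (2013), 430--480.

\bibitem[HNP19]{HNP19} Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{Tangent categories of algebras over operads}, Israel J. Math. 234 (2019), 691--742.

\bibitem[Hub69]{Hub69} J.~Hubbuck, \emph{On homotopy commutative $H$-spaces}, Topology 8 (1969), 119--126.

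\bibitem[J\o r10]{Jor10} P.~J{\o}rgensen, \emph{Amplitude inequalities for differential graded modules}, Forum Math. 22 (2010), 941--948.

\bibitem[Law20]{Law20} T.~Lawson, \emph{$E_n$ ring spectra and Dyer--Lashof operations}, in: Handbook of homotopy theory, CRC Press, 2020.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[MNN15]{MNN15} A.~Mathew, N.~Naumann and J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. 8 (2015), 917--932.

\bibitem[MM65]{MM65} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[Qui70]{Qui70} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

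\bibitem[Rod90]{Rod90} A.~Rodicio, \emph{Smooth algebras and vanishing of Hochschild homology}, Comment. Math. Helv. 65 (1990), 474--477.

\bibitem[Sch26]{Sch26} T.~Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208.

\bibitem[Ser53]{Ser53} J.-P.~Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem[Sha21]{Sha21} L.~Shaul, \emph{Smooth flat maps over commutative DG-rings}, Math. Z. 299 (2021), 1673--1688.

\bibitem[Tod68]{Tod68} H.~Toda, \emph{Extended $p$-th powers of complexes and applications to homotopy theory}, Proc. Japan Acad. 44 (1968), 198--203.

\bibitem[Tur00]{Tur00} J.~Turner, \emph{On simplicial commutative algebras with vanishing Andr\'e--Quillen homology}, Invent. Math. 142 (2000), 547--558.

\end{thebibliography}

\end{document}
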